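\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Untrapped Rayleigh Waves]{Untrapped Rayleigh Waves \\ in General Linear Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an isotropic elastic solid, every traction-free cavity traps Rayleigh waves: local energy does not decay uniformly, and resonances converge to the real axis. It is shown that this fails in anisotropic elasticity. A homogeneous transversely isotropic medium in $\R^3$ and strictly convex analytic cavities are constructed for which local energy decays exponentially, without loss of derivatives. Every Rayleigh ray crosses an exceptional direction of Barnett--Lothe theory, and no surface energy passes such a crossing. In the opposite direction, for every cavity and almost every elasticity tensor, uniform decay is shown to fail, with no hypothesis on the existence of surface waves.
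\end{abstract}

\maketitle

\section{Introduction}
A traction-free surface of an isotropic elastic solid carries Rayleigh waves, which are slower than all body waves. Their singularities travel in the elliptic boundary region, \cite{Tay79}, so on the surface of a cavity they circulate forever. Ikehata and Nakamura~\cite{IN89}, for a ball, and Kawashita~\cite{Kaw92}, in general, proved that local energy has no uniform rate of decay. Stefanov and Vodev~\cite{SV96} proved that every cavity has resonances converging to the real axis. These were counted in \cite{SjV97} and \cite{Ste00}.

This paper answers the question whether Rayleigh waves are always trapped in anisotropic media. They are for almost every medium, but not for all.

By the theory of Barnett and Lothe~\cite{BL85}, a subsonic Rayleigh wave exists in a given direction unless that direction is exceptional, which means that a limiting body wave is itself traction-free. Kawashita and Nakamura~\cite{KN00} studied resonances near the real axis, and Hansen~\cite{Han11} constructed surface quasimodes, assuming that a subsonic wave exists at every point and in every direction. This is hypothesis (E1) of \cite{Han11}. We make no such assumption.

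Let $\Omega\subset\R^3$ be a connected exterior domain with smooth compact boundary $X$. Let $C$ be a constant elasticity tensor which is strongly convex, i.e., positive definite on symmetric tensors. Denote by $L$ the elasticity operator and by $T$ the traction. Consider
\[
\partial_t^2u+Lu=0\ \text{ in }\Omega,\qquad Tu=0\ \text{ on }X.
\]
Set $\Omega_\ell=\Omega\cap\{|x|<\ell\}$, where $X\subset\{|x|<\ell\}$. Let $\Theta_\ell(t)$ be the supremum of the energy in $\Omega_\ell$ at time $t$, over all data of energy one supported in $\overline{\Omega_\ell}$. Resonances are the poles of the continuation of $\mathcal R(\lambda)=(L-\lambda^2)^{-1}$ from $\IM\lambda>0$. Strictly convex means positive Gauss curvature.

\begin{thm}\label{thm-main}
Let $C_b$, $b>1/2$, be the strongly convex transversely isotropic tensor with Voigt constants
\[
c_{11}=3,\quad c_{12}=c_{66}=1,\quad c_{44}=-c_{13}=4,\quad c_{33}=16b.
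\]
There exist $b_0$ and a nonempty $C^2$-open set $\mathcal U$ of strictly convex closed surfaces with the following property. If $b\ge b_0$ and $X\in\mathcal U$ is analytic, then there is $\gamma>0$ such that, for every $\ell$,
\[
\Theta_\ell(t)\le C_\ell\, e^{-2\gamma t},\quad t\geq 0.
\]
In particular, there are no resonances in $\IM\lambda>-\gamma$.
\end{thm}

Thus the theorems of Kawashita and of Stefanov--Vodev do not extend to general linear elasticity, and (E1) cannot be dropped from the construction of surface quasimodes. The shape of the cavity matters. On a ball in the same medium the equator is a closed Rayleigh ray, and the argument in section~\ref{sect-generic} gives $\Theta_\ell\equiv1$. For generic media, trapping needs no hypothesis.

\begin{thm}\label{thm-generic}
For every $\Omega$ there is an open set of full measure of strongly convex tensors $C$ for which $\Theta_\ell(t)=1$ for all $\ell$ and $t$.
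\end{thm}

We do not decide whether resonances converge to the real axis in the situation of Theorem~\ref{thm-generic}.

It is classical that transversely isotropic media have exceptional shear waves when the normal, the direction of propagation and the axis are coplanar; see \cite{Cha89}. These directions form a hypersurface, whereas for generic media exceptional directions have codimension two. We construct a cavity on which every Rayleigh ray crosses this hypersurface. Near it the boundary condition acts on the shear wave like a Robin condition whose coefficient vanishes to second order. This is too weak to hold the wave on a convex surface. The analysis uses the contradiction argument with semiclassical measures, as in Burq~\cite{Bur02}, the operator-valued measures of G\'erard~\cite{Ger91}, and the Melrose--Taylor parametrix.

The plan is the following. In sections~\ref{sect-imp} and \ref{sect-vel} we solve the half-space problem for $C_b$ and find the limit of the Rayleigh flow as $b\to\infty$. The cavity is constructed in section~\ref{sect-cavity}. Section~\ref{sect-transport} shows that energy which concentrates at $X$ follows Rayleigh rays, and section~\ref{sect-exc} that it cannot pass exceptional directions. The theorems are proved in sections~\ref{sect-decay} and \ref{sect-generic}. The appendix collects what we need about the scalar Neumann operator.

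\section{The Surface Impedance Tensor}\label{sect-imp}

Substitute $2x_3$ for $x_3$ and $u_3/2$ for $u_3$. The constants become $c_{44}=-c_{13}=1$, $c_{33}=b$, and the density becomes $\varrho=\diag(1,1,1/4)$. We use the new variables until the end of section~\ref{sect-decay}, and we assume $b$ large.

Write $k'=(k_1,k_2)$. Let $J$ be the rotation of the plane by a right angle. The dot product is bilinear. The symbol of $h^2L-\varrho$ is
\[
\mathbf P(k)=\diag\big((|k|^2-1)\Id+2k'\otimes k',\ |k'|^2+bk_3^2-1/4\big).
\]
It has eigenvectors $Jk'$, $k'$, $e_3$, with eigenvalues
\[
g_S=|k|^2-1,\quad g_P=3|k'|^2+k_3^2-1,\quad g_W=|k'|^2+bk_3^2-1/4.
\]
The ellipsoids $g_j=0$ are nested. They are disjoint, except that the first two touch at $\pm e_3$.

Let $N$ be the unit normal of $X$ pointing into $\Omega$. Regard $p=(x,\xi)\in T^*X$ as a tangent vector, and set
\[
n=N_3,\qquad m=e_3\cdot(N\times\xi),\qquad w=n\xi'-\xi_3N'.
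\]
Then
\begin{equation}\label{frame}
|w|^2=|\xi|^2-m^2=\xi_3^2+n^2|\xi|^2,\qquad |\xi'|^2=m^2+n^2|\xi|^2.
\end{equation}
The half-space equation at $p$ is $\mathbf P(\xi+ND_y)\phi=0$, $y>0$. A root $s$ of $g_j(\xi+sN)$ is called outgoing if $\IM s>0$, or if $s$ is real and $N\cdot\nabla g_j\ge0$. At the outgoing root put $i\kappa_j=N\cdot\nabla g_j/2$, and write $\kappa=\kappa_S$. Computing discriminants gives
\begin{equation}\label{kappas}
\begin{gathered}
\kappa^2=|\xi|^2-1,\qquad \kappa_P^2=3\kappa^2+2n^2+6m^2,\\
\kappa_W^2=m^2+b|w|^2-(1+(b-1)n^2)/4.
\end{gathered}
\end{equation}
Where $g_P\ge0$ we have $g_W\ge(|k'|^2+bk_3^2)/4$. Hence
\begin{equation}\label{kW}
\kappa_W^2\ge(m^2+b|w|^2)/4\quad\text{if }\kappa_P^2\ge0.
\end{equation}
The normal stress of $ae^{isy}$, $k=\xi+sN$, equals $i\mathsf t\,e^{isy}$, where
\begin{equation}\label{traction}
\begin{aligned}
\mathsf t'&=sa'+2(k'\cdot a')N'+mJa'+a_3w,\\
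\mathsf t_3&=(N'\cdot k'+bnk_3)a_3-w\cdot a'.
\end{aligned}
\end{equation}
The impedance $z$ is defined by $\mathsf t=iz\phi(0)$ on sums of outgoing modes.

\begin{lemma}\label{lem-z}
If $|\xi|>1$, then $z=\begin{bmatrix}z'&-iw\\ iw^T&\kappa_W\end{bmatrix}$, where
\[
z'=\kappa\Id-imJ+\frac{2}{\kappa+\kappa_P}(\xi'-i\kappa N')\otimes(\xi'+i\kappa N').
\]
The determinant $\Delta$ of $z$ equals
\begin{equation}\label{det}
\Delta=\kappa_W(\kappa\kappa_P-m^2)-\kappa|w|^2-\frac{2m^2(|w|^2-n^2)}{\kappa+\kappa_P}.
\end{equation}
Near points with $|\xi|=1$, $\kappa_P>0$, these formulas hold for either choice of the root $i\kappa$ of $g_S$.
\end{lemma}

\begin{proof}
Let $l=\xi+i\kappa N$ and $k=\xi+sN$ be the wave vectors of the $S$- and $P$-modes. On $Jl'$ and on $e_3$ the formula is immediate from \eqref{traction}. From $2k'\cdot k'=(i\kappa)^2-s^2$ and $i\kappa_P=s+2N'\cdot k'$ we get $2l'\cdot k'=i(i\kappa-s)(\kappa+\kappa_P)$. Therefore
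\[
iz'k'-mJk'=i\kappa k'-(i\kappa-s)(\xi'-i\kappa N')=sk'+2(k'\cdot k')N',
\]
as required. Coinciding roots are covered by continuity. Next,
\[
\det z'=\kappa^2-m^2+\frac{2\kappa}{\kappa+\kappa_P}\big(|\xi'|^2+\kappa^2|N'|^2+2m^2\big).
\]
By \eqref{frame} and \eqref{kappas} the bracket equals $(\kappa_P^2-\kappa^2)/2$. So $\det z'=\kappa\kappa_P-m^2$. Finally use $\Delta=\kappa_W\det z'-w\cdot\operatorname{adj}(z')w$, $Jw\cdot l'=-ml_3$, and $\xi_3^2+\kappa^2n^2=|w|^2-n^2$.
\end{proof}

A \emph{bound state} is a nonzero decaying traction-free solution of the half-space equation. Put
\[
\Sigma_b=\{|\xi|>1,\ m\ne0,\ \Delta=0\}.
\]

\begin{lemma}\label{lem-list}
\textup{(i)} If $m\neq0$ and $|\xi|\le1$, there is no bound state. If also $w\ne0$, no nonzero sum of outgoing modes is traction-free.

\textup{(ii)} If $m=0$, bound states exist iff $\kappa_P>0$ and $\kappa_P\kappa_W=|\xi|^2$. They are unique up to a factor, and polarized in the plane spanned by $N$ and $\xi$.
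\end{lemma}

\begin{proof}
(i) If $|\xi|=1$, then $\Delta=-m^2(\kappa_W+2\xi_3^2/\kappa_P)\neq0$. Let $|\xi|<1$, and let $\phi$ be outgoing and traction-free. Its energy flux is independent of $y$, hence zero. The mean flux is the sum of $i\kappa_j|a_j|^2\geq0$ over the modes $a_je^{is_jy}$ with real $s_j$. So the modes with $\kappa_j^2<0$ are absent, in particular the $S$-mode. A pure $W$-mode is traction-free only if $w=0=\kappa_W$.

It remains to exclude $\phi(0)=(k',\alpha)$, where $k$ belongs to the $P$-mode and $\kappa_P\ge0$. The boundary condition reads
\[
(k'\cdot k')N'+\tfrac13(2i\kappa_P+nk_3)k'+\alpha w=0,\qquad i\kappa_W\alpha=w\cdot k'.
\]
By \eqref{kW}, $\alpha=O(b^{-1/2})$. We have $w=nk'-k_3N'$, and $k',N'$ are independent since $m\ne0$. Using $3k'\cdot k'=1-k_3^2$ we obtain
\[
k'\cdot k'=\alpha k_3,\qquad n+2i\kappa_Pk_3=0.
\]
If $\kappa_P>0$, then $k_3$ is imaginary and $k'\cdot k'\ge1/3$, which is impossible for large $b$. If $\kappa_P=0$, then $k$ is real and $\alpha$ is real and nonzero. This contradicts $i\kappa_W\alpha=w\cdot k'$.

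(ii) For $\xi=0$ all roots are real. Otherwise the plane contains $e_3$. The component of $\phi$ normal to the plane solves a scalar Neumann problem, so it vanishes. The other two components solve the $P$- and the $W$-equation. The determinant of their boundary conditions is $|\xi|^2-\kappa_P\kappa_W$. A pure $W$-mode is excluded since $|w|=|\xi|$.
\end{proof}

In particular, $\Sigma_b$ is closed in $\{m\neq0\}$.

\section{Surface States and Their Velocities}\label{sect-vel}

As $b\to\infty$, the equation $\Delta=0$ becomes $\kappa\kappa_P=m^2$. Define $V(m,n)\ge0$ and $G$ by
\[
3V^2+(2n^2+6m^2)V=m^4,\qquad G=|\xi|^2-1-V,
\]
and set $\Sigma_\infty=\{G=0\}$. The function $V$ is homogeneous of degree two, smooth off the origin, and $V\asymp m^4/(m^2+n^2)$. Its derivatives are Lipschitz:
\[
(V_m,V_n)=\frac{\big(4m(m^2-3V),\,-4nV\big)}{6V+2n^2+6m^2}.
\]
On $\Sigma_\infty$ we have
\begin{equation}\label{Vest}
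V\le \tfrac16 m^2,\quad |V_m|\le\tfrac23|m|<\tfrac34,\quad |V_n|\lesssim|m|,\quad V_m^2+|nV_n|\lesssim V.
\end{equation}
Normalize the Hamilton fields as $v_b=H_\Delta/(\xi\cdot\partial_\xi\Delta)$ and $v_\infty=H_G/(\xi\cdot\partial_\xi G)$. Note that $\xi\cdot\partial_\xi G>0$ on $\Sigma_\infty$.

\begin{lemma}\label{lem-limit}
The sets $\Sigma_b$ are uniformly bounded smooth hypersurfaces. If $p_b\in\Sigma_b$ and $p_b\to p$ as $b\to\infty$, then $p\in\Sigma_\infty$ and $v_b(p_b)\to v_\infty(p)$. This remains true if $X$ varies with $b$ and converges in $C^2$.
\end{lemma}

\begin{proof}
Put $\gamma=|w|^2/\kappa_W$ and $\gamma_1=(|w|^2-n^2)/\kappa_W$. For $|\xi|\ge1$ we have $0\le\gamma_1\le\gamma\le2b^{-1/2}|\xi|$. The equation of $\Sigma_b$ is
\[
F:=\kappa(\kappa_P-\gamma)-m^2\Big(1+\frac{2\gamma_1}{\kappa+\kappa_P}\Big)=0.
\]
Since $\kappa_P\ge\sqrt3\kappa$ and $|m|\le|\xi|$, this bounds $|\xi|$. On bounded parts of $\{|\xi|\ge1\}$ we have $\kappa_W^2\asymp1+b|w|^2$, $|d\kappa_W^2|\lesssim1+b|w|$ and $|n|\le|w|$. Thus $\gamma,\gamma_1=O(b^{-1/2})$ in $C^1$.

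Regard $F$ as a function of independent variables $(\kappa,p)$, with $\kappa_P$ given by \eqref{kappas}. On $\Sigma_b$ we have $\gamma_1\le\gamma\le\kappa_P$. Hence
\[
F_\kappa\ge\frac{m^2}{\kappa}+\frac{3\kappa^2}{\kappa_P}\ge\frac{m^2+\kappa^2}{\kappa_P},\qquad |d_pF|\lesssim\kappa+|m|.
\]
So $d\Delta$ is a positive multiple of $d|\xi|^2+2\kappa\, d_pF/F_\kappa$. The last term is $O(\kappa_P)$ uniformly in $b$, and so is $dV$. Where $\kappa_P$ is bounded below, $F\to\kappa\kappa_P-m^2$ in $C^1$, and the last term tends to $-dV$. The assertions follow.
\end{proof}

A \emph{state} at $p$ is either a bound state or a glancing wave $ae^{isy}$, where $g_j(\xi+sN)=0$, $\kappa_j=0$, and $0\neq a\in\ker\mathbf P(\xi+sN)$. Let
\[
Q_p(a_0,a_1)=(Ce|e)-(\varrho a_0|a_0),\qquad e=a_0\otimes\xi+a_1\otimes N.
\]
For a Hermitian form $f$ in $(a_0,a_1)$ write $f[\phi]=\int_0^\infty f(\phi,D_y\phi)\,dy$ for decaying $\phi$, and $f[\phi]=f(a,sa)$ for glancing waves. The \emph{velocity} of a state is the vector
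\[
v=H_Q[\phi]\big/2\varrho[\phi]\in T_p(T^*X).
\]
Here only the coefficients of $Q$ are differentiated. Denote by $v_x$ the projection of $v$ to $TX$.

Let $S=dN$ and $\II(a,a')=Sa\cdot a'$. For a function $\Psi$ of $(|\xi|^2,m,n)$, Hamilton's equations in $\R^3\times\R^3$ are
\begin{equation}\label{hamilton}
\begin{aligned}
\dot x&=2\Psi_{|\xi|^2}\,\xi+\Psi_m\,e_3\times N,\\
\dot\xi&=-\II(\xi,\dot x)N-S(\Psi_m\,\xi\times e_3+\Psi_ne_3)^{\rm tan}.
\end{aligned}
\end{equation}
Suppose $\Psi$ depends on $m$ and $n$ through their squares. At $m=0$, with $\hat\xi=\xi/|\xi|$, these equations give
\begin{equation}\label{mdot}
\dot m=-2n\,\II(\hat\xi,N\times\hat\xi)\,\mathcal D\Psi,\qquad
\mathcal D=|\xi|^2\partial_{|\xi|^2}-(1-n^2)\partial_{n^2}.
\end{equation}

\begin{lemma}\label{lem-vel}
Every velocity satisfies $\xi\cdot v_x=1$. On $\Sigma_b$, $v=v_b$. For a glancing wave, $v$ is a positive multiple of $H_{\kappa_j^2}$. At $m=0$, every velocity satisfies $v_x=\xi/|\xi|^2$ and $vm=-c\,n\,\II(\xi,N\times\xi)$ with some $c>0$.
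\end{lemma}

\begin{proof}
For a glancing wave, $dQ[\phi]$ is a positive multiple of the differential of $\min_sg_j(\xi+sN)$, hence of $d\kappa_j^2$. This includes $k=\pm e_3$, where $d(k'\otimes k')=0$. Euler's identity gives $\xi\cdot v_x=1$. For a bound state, $Q_{(x,t\xi)}[\phi(t\,\cdot)]=(t-t^{-1})\varrho[\phi]$. Differentiating at $t=1$ gives the same identity. Along a smooth family of bound states $Q_p[\phi_p]=0$, so $dQ[\phi]$ annihilates the tangent space of the family. This proves $v=v_b$ on $\Sigma_b$.

Let $\phi$ be a bound state at $m=0$, and put $\Psi=\kappa_P^2\kappa_W^2-|\xi|^4$. Then $\Psi=0$ and $\Psi_{|\xi|^2}>0$ at $p$. Regard $dQ[\phi]$ and $d\Psi$ as covectors on the manifold of pairs $(N,\xi)$. Both are invariant under reflection in the plane spanned by $N$ and $\xi$. The fixed set of this reflection is two-dimensional. By Lemma~\ref{lem-list}, both covectors annihilate the tangent of the curve $\Psi=0$ in it. So $v$ is a positive multiple of $H_\Psi$.

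At $m=0$ we have $\mathcal D\kappa^2=|\xi|^2$, $\mathcal D\kappa_P^2=\kappa_P^2+1$, $\mathcal D\kappa_W^2=\kappa_W^2+b/4$, and $\mathcal D\Psi=2\Psi+\kappa_W^2+b\kappa_P^2/4$. Each is positive where it is needed. Now apply \eqref{mdot}.
\end{proof}

\section{Construction of the Cavity}\label{sect-cavity}

A \emph{ray} is a maximal trajectory of $H_G$ in $\Sigma_\infty$. Rays are reversible, since $G$ is even in $\xi$. We say that a ray \emph{crosses} if $m$ has a simple zero along it. A crossing persists under small changes of the initial point and $C^2$-small changes of the surface.

\begin{prop}\label{prop-cavity}
There is a nonempty $C^2$-open set of strictly convex closed surfaces on which every ray crosses.
\end{prop}

By compactness and approximation it suffices to find one smooth convex closed surface with this property. We perturb a slender surface of revolution about the $x_1$-axis.

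Let $s$ be arclength along the meridians, and $R(s)$ the radius. Put $a=-R'$ and $c=(1-a^2)^{1/2}$. Convexity means $a'\ge0$. We have $N=(a,c\sin\theta,c\cos\theta)$. If $\zeta$ and $\eta$ are the components of $\xi$ along meridians and parallels, then
\[
m=a\eta\cos\theta-\zeta\sin\theta,\qquad n=c\cos\theta,\qquad \zeta^2+\eta^2=1+V.
\]
The ray equations are
\begin{equation}\label{rev}
\begin{aligned}
\dot s&=2\zeta+V_m\sin\theta,\qquad R\dot\theta=2\eta-aV_m\cos\theta,\\
\dot\zeta&=-a\eta\dot\theta+a'(V_m\eta\cos\theta-anV_n/c^2),\\
R\dot\eta&=2a\zeta\eta-\zeta V_m\cos\theta-cV_n\sin\theta.
\end{aligned}
\end{equation}
Note that $\dot s$ has the sign of $\zeta$, and is bounded away from zero, if $|\zeta|\ge3/4$. The meridians $\theta=0,\pi$ are rays with $m\equiv0$, called \emph{ridges}. The meridians $\theta=\pm\pi/2$ are rays too, called \emph{sides}. Below, $\delta>0$ is a sufficiently small absolute constant.

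\begin{lemma}\label{lem-slender}
Suppose that $|\zeta|\le3/4$ and $(\zeta,a)\ne(0,0)$ at a point of a ray. Suppose that $|a|\le\delta$ and $Ra'\le\delta$ within distance $20R$ of this point. Then the ray crosses within this distance.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\delta\to0$, scaled so that $R=1$ at the point, and follow them for times in $[0,5]$. If $\zeta(0)\to\zeta_0\ne0$, the limit is a ray on a cylinder with $m=-\zeta_0\sin\theta$ and $|\dot\theta|>1$. This ray crosses.

Let $d=|\zeta(0)|+|a(0)|\to0$. By \eqref{Vest}, \eqref{rev} and Gronwall's lemma, $\zeta$, $a$ and $m$ are $O(d)$. Along a subsequence, in $C^1$, $\eta\to\pm1$ and $(\zeta,a\eta)/d\to(\hat\zeta,\hat a)\ne0$. Here $\hat a$ is constant and $d\hat\zeta/d\theta=-\hat a$. The limit of $m/d$ satisfies
\[
\hat m=\hat a\cos\theta-\hat\zeta\sin\theta,\qquad d\hat m/d\theta=-\hat\zeta\cos\theta,
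\]
on a $\theta$-interval of length $10>3\pi$. If $\hat a=0$, its zeros are simple. If $\hat a\ne0$, it vanishes between any two consecutive multiples of $\pi$. A multiple zero requires $\hat\zeta=0$, which happens at most once. So $\hat m$ has a simple zero, a contradiction.
\end{proof}

If $|\zeta|\le1$, then $V\le\eta^2$. Hence \eqref{Vest} and \eqref{rev} give
\begin{equation}\label{drop}
R\dot\zeta\le-a\eta^2\le-a(1-\zeta^2)\quad\text{if }|\zeta|\le1,\ 0<a\le\delta,\ Ra'\le\delta a.
\end{equation}
On a cone, $a$ is constant. In the time $d\tilde t=dt/R$ the system for $(\theta,\zeta,\eta)$ is autonomous, and ridges and sides are equilibria. Reaching the vertex takes infinite time $\tilde t$. So, by \eqref{drop}, a ray with $3/4<\zeta<1$ reaches $\zeta=3/4$ before the vertex.

\begin{lemma}\label{lem-cone}
On a cone with $0<a\le\delta$, let a ray come from infinity with $\zeta\ge3/4$. Either it tends to a side equilibrium in backward time, or it satisfies throughout
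\begin{equation}\label{unstable}
\zeta\le1,\qquad|\sin\theta|\le C_a(1-\zeta^2)^{1/2}\le C_a|\eta|.
\end{equation}
The side equilibria are stable in backward time.
\end{lemma}

\begin{proof}
In this proof dots denote $d/d\tilde t$. First let $\epsilon=1-\zeta^2>0$ throughout. By \eqref{drop}, $\dot\epsilon\ge a\eta^2\ge a\epsilon$. Summing over unit time intervals gives $\int_{-\infty}^{\tilde t}|\eta|\le C_a\epsilon^{1/2}$. Since $|\dot\theta|\lesssim|\eta|$, the angle $\theta$ has a backward limit. Its sine vanishes because $V\le\eta^2$. This proves \eqref{unstable}.

Otherwise $\zeta\ge1$ at all early times. In this region $\eta^2\le V\le m^2/6$, so $m=-\zeta\sin\theta\,(1+O(a))$ and $V\asymp\sin^4\theta$. With $f=\sin^3\theta\cos\theta$, equations \eqref{rev} become
\[
\dot\theta=2\eta+O(a)f,\quad \dot\eta=O(a)\eta+\phi f,\quad \dot\zeta=-2a\eta^2+O(a^2)\eta f,
\]
where $\phi\asymp1$ is positive. Thus $\mathcal L=\zeta-a^2\eta f$ satisfies $\dot{\mathcal L}\le-a\eta^2-c_0a^2f^2$ with $c_0>0$. Therefore the ray tends backward to one of the four equilibria.

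Suppose this is a ridge and the ray is not stationary. Then $\mathcal L<1$, so $\zeta-1\le a^2|\eta f|\lesssim a^2V$. Hence $\eta^2\ge V/2\gtrsim f^2$, and $\dot\zeta\le-a\eta^2$. Since $\zeta\geq 1$ has backward limit $1$, it follows that $\eta\equiv0\equiv V$, a contradiction. Finally, it follows that $\mathcal L$ has a strict local maximum at each side, which gives the stability.
\end{proof}

Next we describe a perturbation, called a \emph{bump}. Let $\Gamma$ be a ridge, or a parallel with $a=0$. It lies in a vertical plane $x\cdot e=0$. Take a short arc $I\subset\Gamma$ on which $n\ne0$ and the principal curvatures $k$, along $\Gamma$, and $k^\perp$ are positive. Displace the surface normally by $\sigma(x\cdot e)\psi$, where $\psi$ is supported near $I$ and $\sigma>0$ is small. Convexity is preserved.

Linearize the rays about $\Gamma$, jointly in the initial data and in $\sigma$. The derivatives of $V$ are $O(m)$, and $O(m^3)$ where $n\ne0$. So they do not contribute, and we get the linearized geodesic equation for $Z=x\cdot e$:
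\[
Z''=-k(k^\perp Z-\sigma\psi).
\]
For a geodesic $m$ is a multiple of $e_3\cdot(x'\times x'')$. So on $I$ the linearization of $m$ is a nonvanishing multiple of the second derivative of $Z$ with respect to the horizontal coordinate along $\Gamma$. Choose $Z_0\in C_c^\infty(I)$ for which this derivative has a simple zero, and take $\psi=k^\perp Z_0+Z_0''/k$ on $\Gamma$. The linearized solutions are then
\begin{equation}\label{jacobi}
Z=j+\sigma Z_0,\qquad j\text{ a Jacobi field of the unperturbed surface.}
\end{equation}

On perturbed surfaces we define $\zeta$ by projection. Consider the property
\begin{equation}\tag{S}\label{S}
\text{every ray which has $|\zeta|\le3/4$ at some point crosses.}
\end{equation}
For points in a compact zone, these crossings take place in a fixed compact part of the surface. Together with Lemma~\ref{lem-slender}, this shows that \eqref{S} is preserved by the small perturbations used below, and by changes far out on the cones. Fix $0<a_1<a_2\ll\delta$.

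\begin{lemma}\label{lem-end}
There is a convex surface $E$, beginning with an infinite cone $a=a_1$ and ending at the vertex of a cone $a=a_2$, which satisfies \eqref{S}, and on which every noncrossing ray running to the vertex tends backward to a side equilibrium.
\end{lemma}

\begin{proof}
Join the cones by a zone with $0\le Ra'\le\delta a$. Put bumps of size $\sigma$ on both ridges, where $a'>0$. Then \eqref{S} holds for small $\sigma$. Suppose that, as $\sigma\to0$, there are noncrossing rays which satisfy \eqref{unstable} on the first cone. A limit ray does not cross. By \eqref{drop} it cannot have $\zeta<1$, so by \eqref{unstable} it is a ridge.

Thus $d=\sigma+|\sin\theta|+|\eta|$, evaluated at the end of the first cone, tends to zero. Divide by $d$ and pass to a limit $j+\hat\sigma Z_0$, $(j,\hat\sigma)\neq0$. On the second cone the rays must have $\zeta\ge1$, so $\eta^2\le V=O(d^4)$ at its beginning. Hence the linearized Clairaut constant $R\eta$ of $j$ vanishes. On the first cone, \eqref{unstable} now gives $j=0$. The limit is a nonzero multiple of $Z_0$, so the rays cross. This is a contradiction.
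\end{proof}

\begin{lemma}\label{lem-middle}
There is a convex surface $M$, ending in the two cones $a=\pm a_1$, which satisfies \eqref{S}, and on which no ray follows a side on both cones.
\end{lemma}

\begin{proof}
Join the cones with $a$ odd, $a'(0)>0$, $R(0)=1$, and $0\le Ra'\le\delta$. By Lemma~\ref{lem-slender}, only the waist $s=0$ violates \eqref{S}. Put a bump on it near $\theta=\pi/4$. Rays violating \eqref{S} converge to the waist as $\sigma\to0$. Normalizing, we get a limit $j+\hat\sigma Z_0$, $(j,\hat\sigma)\ne0$. If $j=0$, the rays cross on the bump. Otherwise $j$ is a multiple of $\cos(\omega\theta+\theta_1)$, where $\omega^2=a'(0)\leq\delta$. Off the bump, and up to sign,
\[
\hat m=\omega^2j\cos\theta-j'\sin\theta,\qquad \hat m'=-(1-\omega^2)j'\cos\theta.
\]
Choose a multiple of $\pi$ within $\pi/2$ of a zero of $j$. Within $\pi/6$ of this multiple we have $|j'|\gg\omega^2|j|$, so $\hat m$ has a simple zero there. Thus \eqref{S} holds for small $\sigma$, which we fix.

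Now displace the surface normally, near both sides, by $\sigma'x_3\psi(s)$. Here $0\not\equiv\psi\ge0$ has short support in $\{a'>0\}$. On a side, $(V_m\,\xi\times e_3+V_ne_3)^{\rm tan}=0$. Linearizing \eqref{hamilton} gives, with $k^\perp=c/R$,
\[
\dot x_3=2\xi_3,\qquad \dot\xi_3=-\big(\II(\xi,\dot x)+k^\perp(2V-V_{nn})\big)(k^\perp x_3-\sigma'\psi).
\]
The first bracket is positive, since $V_{nn}\le0$ at $n=0$. So the solution which vanishes before $\supp\psi$ is nonzero after it. Any small $\sigma'>0$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cavity}]
Replace the tips of $M$ by a copy of $E$, scaled by $\eps$, and by its mirror image. For small $\eps$ property \eqref{S} holds, so a noncrossing ray runs from vertex to vertex. Suppose such rays exist for a sequence $\eps\to0$. Magnified by $1/\eps$ at one end, they converge to a noncrossing ray on $E$. By Lemma~\ref{lem-end} they come arbitrarily close to a side equilibrium. By backward stability they stay close to it along the whole cone leading back to $M$. The same holds at the other end. So their limit on $M$ follows a side on both cones, contrary to Lemma~\ref{lem-middle}. Fix $\eps$ such that every ray crosses.

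It remains to round the vertices. On the paraboloid $x_2^2+x_3^2=-2x_1$ we have $\II(u,v)=N_1(u_2v_2+u_3v_3)$. Using $mV_m+nV_n=2V$, equation \eqref{hamilton} gives
\[
\dot\xi_1=-2N_1^2\big(\xi_2^2+\xi_3^2-V_mN_1\xi_2+VN_1^2\big)<0,
\]
because $\xi_2^2+\xi_3^2\ge N_1^2$ and $|V_m|<1$. So no ray stays in a compact part of the paraboloid. On it $a=(1+R^2)^{-1/2}$ and $Ra'\le a^2$. Keep the part $a\ge2a_2$, and continue it to a cone $a=a_2$ with $0\le Ra'\le\delta$. Replace each vertex by this cap, scaled by $\eps'$. A noncrossing ray enters the region $|a|\le3a_2$, where $|\zeta|>3/4$. Hence it runs from cap to cap. As $\eps'\to0$, such rays would converge to a noncrossing ray on the surface with vertices. So there are none for small $\eps'$.
\end{proof}

\section{Transport of Surface Energy}\label{sect-transport}

In this and the next section $X$ is strictly convex and analytic, and every ray on $X$ crosses. Fix $\ell$ large, as in \eqref{A3}. A \emph{concentrating family} is a sequence $u=u_h$, $h\to0$, supported in a fixed ball, such that
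\[
Tu=0,\qquad\|u\|_{L^2(\Omega)}=1,\qquad u\to0\text{ in }L^2_{\rm loc}(\Omega),
\]
and such that $F=(h^2L-\varrho)u$ is supported in $|x|\ge\ell$ and is $o(h)$ in $H^1_h$. We want to show that there is none. Assume one is given. We pass to subsequences freely.

Let $r$ be the distance to $X$. By ellipticity, $u$ is bounded in every $H^k_h$ near $X$, and $f=u|_X=O(h^{-1/2})$. Let $\mathbf M$ be the semiclassical measure on $T^*X$ of $(u,hD_ru)$, integrated over $r$. Let $\mu$ be the scalar measure belonging to $(\varrho u|u)$.

\begin{lemma}\label{lem-measure}
The measure $\mu$ is nonzero, and it is carried by the points which have a state. There is a bounded vector field $v$, with $v(p)$ in the convex hull of the velocities at $p$, such that $\operatorname{div}(v\mu)=0$. If $h^{1/2}f\to0$ microlocally in an open set, then $\mu$ vanishes on the part of $\Sigma_b$ in that set.
\end{lemma}

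\begin{proof}
Cutting $u$ off to a collar produces an error $o(h)$. Test the equation with $Au$, where $A=a(x,hD_x)$ is scalar and selfadjoint on $X$, and take the imaginary part. Since $Tu=0$, there is no boundary term. In the limit $\int\operatorname{tr}(\{Q,a\}\,d\mathbf M)=0$. So $\operatorname{tr}(H_Q\mathbf M)/2$ is divergence-free. It remains to decompose $\mathbf M$ into states.

The functions $h^{1/2}u(x+hyN)$ are bounded in $L^2(X;H^2(\R_+))$. They have a positive trace-class-valued semiclassical measure $M_0$, tested on compact-operator-valued symbols, \cite{Ger91}. By the equation and the boundary condition, the range of its density at $p$ consists of bound states. The trace at $y=0$ is compact, and so are forms in $(\phi,D_y\phi)$ on bounded intervals. Hence we can choose $Y=Y(h)\to\infty$ so slowly that the contribution of $\{r\le hY\}$ to $\mathbf M$ is given by $M_0$, and $u\to0$ in $H_h^2(hY\le r\le2hY)$.

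Let $u_1=\vartheta(r/hY)u$, where $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Extend it by zero. Then $F_1=\mathbf P(hD)u_1$ satisfies $\|F_1\|=o(1)$ and $\|rF_1\|=o(h)$. The measure $M_1$ of $u_1$ on $T^*\R^3$ lies over $X$ and satisfies $\mathbf PM_1=0$. Commuting $\mathbf P(hD)$ with $r\,a(x,hD)$ gives $\operatorname{tr}(N\cdot\partial_k\mathbf P\,M_1)=0$. The compression of $\partial_k\mathbf P$ to $\ker\mathbf P$ is the scalar $\nabla g_j$. So $M_1$ consists of glancing waves. On $\Sigma_b$ only $M_0$ contributes, and bound states have nonzero trace. This gives the last assertion.
\end{proof}

Testing with $a\,\eps\chi(g/\eps)$, where $\chi\in C_c^\infty$ and $\chi'(0)=1$, we see that for every smooth function $g$,
\begin{equation}\label{tangent}
vg=0\quad\mu\text{-almost everywhere on }\{g=0\}.
\end{equation}
Since $v_x\ne0$, no fiber of $T^*X$ has positive measure.

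We need an equation for $f$. The functions
\[
\psi_S=hD_1u_2-hD_2u_1,\qquad\psi_P=hD_1u_1+hD_2u_2,\qquad\psi_W=u_3,
\]
formed from the components of $u$, satisfy $g_j(hD)\psi_j=F_j$. Here $F_j=o(h)$ is supported in $|x|\ge\ell$. By $Tu=0$ and the equation, their Cauchy data are tangential differential operators applied to $f$. With the notation of the appendix, define $\mathbf B$ and $e$ by
\[
\mathbf Bf=e=\big((\partial_j\psi_j+\Lambda_j\psi_j)|_X\big)_{j=S,P,W}.
\]
Green's formula gives $h(e_j|g)=(F_j|\mathcal P_j^-g)$. By \eqref{A3}, for compactly microlocalized $g$,
\begin{equation}\label{incoming}
|(e_j|g)|\le o(1)\,|\IM(\Lambda_jg|g)|^{1/2}+O(h^\infty)\|g\|.
\end{equation}

Define the symbol of $\mathbf B$ by replacing $\Lambda_j$ with $\kappa_j$. Suppose $g_S$ and $g_P$ have no common root at $p$. A half-space solution with $\psi_S=\psi_P=0$ has $\phi'$ annihilated by both $g_S$ and $g_P$, so $\phi'=0$. Thus the Cauchy data of $\phi$ correspond bijectively to those of the $\psi_j$. The three conditions $(\partial_j+\kappa_j)\psi_j(0)=0$ are therefore independent, and they characterize sums of outgoing modes. Two things follow. The symbol of $\mathbf B$ is invertible if $|\xi|\le1$, $m\ne0$, $w\ne0$, by Lemma~\ref{lem-list}. Near points with $|\xi|=1$ and $\kappa_P>0$, it equals $z$ multiplied from the left by an invertible matrix.

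\begin{lemma}\label{lem-support}
The measure $\mu$ is carried by $\Sigma_b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-list} we have to exclude three sets.

\emph{Glancing points $p$ with $m\ne0$, $w\ne0$.} Exactly one $\kappa_j$ vanishes at $p$. By the appendix, $\Lambda_j$ has small norm microlocally near $p$, and its commutators with pseudo-differential operators are $O(h^{2/3})$. If $A$ microlocalizes close to $p$, then invertibility of the symbol and \eqref{incoming} give
\[
\|Af\|\lesssim\|Ae\|+O(h^{2/3-1/2})=o(1).
\]
Take a smaller cutoff $A$, equal to one near $p$. By (A1), $\psi_j$ differs by $o(1)$ in $L^2$ near $X$ from $\mathcal P_j^+(1-A)(\psi_j|_X)$. The latter has negligible Cauchy data near $p$. So its extension by zero solves the free equation microlocally over $p$, and its measure is locally invariant along straight lines. This measure lies over $X$, which contains no segments. Hence it vanishes over a neighbourhood of $p$. Since $\psi_j\neq0$ on the $j$-mode, $\mu=0$ near $p$.

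\emph{The set $m=0$.} By \eqref{tangent} and Lemma~\ref{lem-vel}, this part of $\mu$ lies over the analytic set
\[
\mathcal Z=\{x\in X;\ n\,\II(e_3^{\rm tan},e_3\times N)=0\}.
\]
Off the two points where $N=\pm e_3$, the vector $v_x$ is parallel to the gradient $e_3^{\rm tan}$ of $x_3|_X$. We claim that $\mathcal Z$ contains no arc of a gradient line. Such an arc is not a vertical segment, so $n\ne0$ on a subarc. This subarc is a line of curvature. Along it $N'$ has constant direction, so it lies in a vertical plane which contains $N$. By analyticity the plane contains $N$ along its whole intersection with $X$. This curve is a ray with $m\equiv0$, which does not cross. The claim follows.

Hence $\mathcal Z$ is a finite union of points and analytic arcs, which are tangent to the gradient at only countably many points. By \eqref{tangent}, $v_x$ is tangent to the arcs almost everywhere. So $\mu(\{m=0\})=0$.

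\emph{Glancing points with $w=0$.} Here $n=\xi_3=0$, and $v_x$ is horizontal by \eqref{hamilton}. It is also tangent to the connected analytic curve $\{n=0\}$. If this set has positive measure, the curve has infinitely many horizontal tangents, so it is horizontal. By \eqref{hamilton} it is then a ray with constant $m\ne0$. This is again a contradiction.
\end{proof}

\section{Exceptional Directions}\label{sect-exc}

\begin{lemma}\label{lem-kill}
Let $|\xi|=1$, $m=0$, $\kappa_P\kappa_W>1$, and $\pm H_{|\xi|^2}m>0$ at $p_0$. Then $\mu$ vanishes on $\{\pm m>0\}$ near $p_0$.
\end{lemma}

\begin{proof}
We solve the adjoint boundary equation backward from a source on the downstream side, and show that the solution stops at $m=0$. We use the notation of the appendix.

\emph{Reduction.} Near $p_0$, the operators $\Lambda_P$ and $\Lambda_W$ are classical. Using $\kappa^2=|\xi|^2-1$ and $(\kappa+\kappa_P)^{-1}=(\kappa_P-\kappa)/(\kappa_P^2-\kappa^2)$, write all symbols as $c_0+c_1\kappa$ with smooth $c_0,c_1$. By \eqref{det}, $\Delta=\Delta_1(\kappa-\beta)$. Here $\Delta_1(p_0)=\kappa_P\kappa_W-1>0$, and $\beta$ is $m^2$ times a smooth real function. Taking the adjugate of $z$, we find a matrix $K_0+K_1\kappa$ whose product with the symbol of $\mathbf B$ is $(\kappa-\beta)\Id$.

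Conjugate to the coordinates $(t,\tau,\varpi)$ of (A2), with $p_0$ at the origin. Then $\pm\partial_tm>0$. On $\tau=0$ the set $m=0$ is a graph $t=t_0(\varpi)$. The unitary group generated by $D_t\,t_0^{\rm w}$ commutes with $D_t$, and conjugating by it we arrange $t_0=0$. Thus $m=O(|t|+|\tau|)$. Dividing by the factor $a$ of (A2) and using $\Phi^2=\tau-h\Phi'$, we obtain $K$, of the form $K_0+K_1\Phi$, such that microlocally near the origin
\[
K\mathbf B=\mathcal A:=(\Phi-\hat\beta)\Id+\mathcal E.
\]
Here $\mathcal E$ is a remainder, and $\hat\beta$ is selfadjoint with real symbol $t^2\beta_1+\tau\beta_2$, $\beta_2(0)=0$. Cut this symbol off at a small scale $\eps$. Then its $C^1$-norm and $\beta_2$ are $O(\eps)$. Now $\mathcal A$ is defined globally on $\R^2$, and it equals $K\mathbf B$ microlocally in a neighbourhood $U$ of the origin.

\emph{A weighted estimate.} Let $g=t+\psi(\varpi)$, where $\psi(0)=0$, $\psi>0$ elsewhere, $|d\psi|\le1$, and $\psi$ is constant outside a compact set. Let $\hat g$ be its Weyl quantization. For $s_0\le s=O(\log h^{-1})$ put $\mathcal A_s^*=e^{s\hat g}\mathcal A^*e^{-s\hat g}$. The conjugation replaces $\bar\Phi(\tau)$ by $\bar\Phi(\tau+ihs)$. It changes pseudo-differential factors by $O(hs)$, and $\hat\beta$ by $O(\eps hs)$. By \eqref{A5} and \eqref{A6}, if first $\eps$ is small and then $s_0$ is large,
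\begin{equation}\label{coercive}
\RE\big((hs-i)\mathcal A_s^*\varphi\big|\varphi\big)\ge c\,\|\varphi\|_W^2\ge c\,h\|\varphi\|^2.
\end{equation}

Let $\eta>0$ be small. Let $\varphi_0$ have norm one and compact support in $t$, and let it be microlocalized in a compact subset of
\[
U_+=\{t>0,\ g<\eta,\ |\tau|<\eta\}.
\]
By \eqref{coercive} with $s=s_0$ and the Lax--Milgram lemma, $\mathcal A^*\varphi=\varphi_0$ has a solution. The function $\bar\Phi\varphi$ has compact support in $t$, and $1/\bar\Phi$ is holomorphic and bounded in $|\IM\tau|\le ch^{2/3}$. So $\varphi$ lies in all the weighted spaces considered. Taking $s$ an arbitrarily large multiple of $\log h^{-1}$, we find that $\varphi=O(h^\infty)$ microlocally in $\{g>\eta\}$.

\emph{The solution stops at $t=0$.} Let $\chi$ and $\tilde\chi$ be fixed cutoff functions of $t/h^{1/4}$, with $\tilde\chi=1$ near $\supp\chi$. We have $|\Phi|\gtrsim h^{1/3}$, while $t^2\lesssim h^{1/2}$ on $\supp\chi$. So $\|\hat\beta\chi\varphi\|\le\frac12\|\bar\Phi\chi\varphi\|$. Moreover, $\mathcal E=O(h^{2/3})$ and $[\bar\Phi-\hat\beta,\chi]=O(h^{2/3-1/4})$. All these operators are $O(h^\infty)$ between sets which are $ch^{1/4}$ apart in $t$. Therefore
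\[
\|\chi\varphi\|\lesssim h^{1/12}\|\tilde\chi\varphi\|+O(h^\infty).
\]
Iterating, we get $\varphi=O(h^\infty)$ for $|t|\le2h^{1/4}$. Multiply $\varphi$ by a step function which rises from $0$ to $1$ on $[0,h^{1/4}]$, and call the result $\varphi_1$. Then $\mathcal A^*\varphi_1=\varphi_0+O(h^\infty)$, and $\varphi_1$ is microlocalized in $\{t\ge0,\ g\le\eta\}$. There $\mathcal A^*$ is elliptic for $|\tau|\ge\eta$. So $\varphi_1$ is microlocalized in $U$ if $\eta$ is small. By \eqref{coercive}, $\|\varphi_1\|_W\lesssim h^{-1/2}$, and hence $\|K^*\varphi_1\|_W\lesssim h^{-1/2}$.

\emph{Conclusion.} We have $(f|\varphi_0)=(e|K^*\varphi_1)+O(h^\infty)$. Apply \eqref{incoming} to the components of $K^*\varphi_1$. For $j=S$ use \eqref{A7}. For $j=P,W$ use $\IM\Lambda_j=O(h)$ near $p_0$. We obtain $(f|\varphi_0)=o(h^{-1/2})$, uniformly in $\varphi_0$. So $h^{1/2}f\to0$ microlocally in $U_+$. On $\Sigma_b$ we have $\tau=O(m^4)$, so $U_+$ contains $\Sigma_b\cap\{\pm m>0\}$ near $p_0$. Lemmas~\ref{lem-measure} and \ref{lem-support} finish the proof.
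\end{proof}

\begin{prop}\label{prop-noconc}
Let $X_0$ be a smooth surface given by Proposition~\ref{prop-cavity}. There exist $b_0$ and a $C^2$-neighbourhood $\mathcal U$ of $X_0$ such that no concentrating family exists if $b\ge b_0$ and $X\in\mathcal U$ is analytic.
\end{prop}

\begin{proof}
Otherwise we have $b\to\infty$, $X_b\to X_0$, and probability measures $\mu_b$ on $\Sigma_b$ with $\operatorname{div}(v_b\mu_b)=0$. By Lemma~\ref{lem-limit}, a weak limit is a probability measure on $\Sigma_\infty$ which is invariant under the Lipschitz field $v_\infty$. Its support contains a ray. So it contains a point $p_0$ where $m=0$ and, say, $v_\infty m>0$. By \eqref{mdot}, $n\ne0$ at $p_0$.

Take a slightly later point of this ray, and points of $\supp\mu_b$ converging to it. For large $b$, their backward $v_b$-trajectories stay near $p_0$, where $v_bm\ge c>0$, until they converge to a point with $m=0$. Up to that time they lie in $\supp\mu_b\cap\{m>0\}$. At the limit point $0=\Delta=\kappa(\kappa_P\kappa_W-|\xi|^2)$, and $\kappa_P\kappa_W\gtrsim b^{1/2}$. So $|\xi|=1$ there. This contradicts Lemma~\ref{lem-kill}.
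\end{proof}

\section{Decay of Local Energy}\label{sect-decay}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $b_0$ and $\mathcal U$ from Proposition~\ref{prop-noconc}. In the new variables $\mathcal R(\lambda)$ is the resolvent of $\varrho^{-1}L$, which is selfadjoint in $L^2(\varrho\,dx)$. By the Radon transform, a free wave with data in $|x|\le R$ vanishes for $|x|<ct-R$, with some $c>0$. This Huygens principle makes the free cutoff resolvent entire, and so $\mathcal R(\lambda)$ is meromorphic; see \cite{ShS89}.

There are no real poles. A pole $\lambda\ne0$ would give an $L^2$ eigenfunction $u$. Rellich's theorem would give $\psi_P=\psi_W=0$, and then $u=0$. A pole at zero is excluded by the inequalities of Hardy and Korn.

Let $\chi,\chi_1\in C_c^\infty(\R^3)$, with $\chi_1$ supported in $|x|>\ell+1$. We claim that
\begin{equation}\label{onesided}
\|\chi\mathcal R(\lambda)\chi_1\|\le C/\lambda,\qquad\lambda\ge1.
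\end{equation}
If not, there are outgoing traction-free solutions of $(h^2L-\varrho)u=o(h)$, $h=1/\lambda\to0$, with sources in $\supp\chi_1$, normalized in $L^2$ of a large ball. Cut off near $X$, they become free outgoing solutions with compactly supported sources of size $O(h)$. By Huygens' principle, on each bounded set they are integrals, over a bounded time interval, of free waves issued from that ball. So they are locally bounded, and far out their measure is carried by lines leaving the ball.

In $\Omega$ the trace of this measure is invariant under $x\mapsto x+t\nabla g_j(k)$. This holds also at $k=\pm e_3$, because the compression of $\partial_k\mathbf P$ to $\ker\mathbf P$ is scalar. The energy flux through large spheres is $o(1)$, so the measure vanishes far out. Every line through a point of $\Omega$ avoids the convex cavity in one direction. Hence $u\to0$ in $L^2_{\rm loc}(\Omega)$. Cutting off in $\ell<|x|<\ell+1$, we get a concentrating family. This proves \eqref{onesided}.

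By duality, $\|\chi_1\mathcal R(\lambda)\chi\|\le C/\lambda$. If $u=\mathcal R(\lambda)\chi g$, then $\IM(u|\chi g)$ is the flux through a distant shell. So it is $O(\lambda\|\chi_1u\|^2)$ for suitable $\chi_1$. Since there are no real poles and $\IM\mathcal R(0)=0$, we get
\[
\|\chi\IM\mathcal R(\lambda)\chi\|\le C\lambda/(1+\lambda^2),\qquad\lambda>0.
\]
By Stone's formula and Kato's theorem \cite{Kat66}, the square integrals in time of $\|\chi\partial_tu\|$ and of $\|\chi u\|$ are bounded by the energy $E$. The equation and Korn's inequality then give
\begin{equation}\label{ILED}
\int_0^\infty\big(\|\chi u\|_{H^1}^2+\|\chi\partial_tu\|^2\big)\,dt\le C_\chi E.
\end{equation}

We conclude with the argument of Morawetz~\cite{Mor66}. Let $\chi_0=0$ near the cavity and $\chi_0=1$ for $|x|\ge R_0$. Then $\chi_0u$ solves the free equation with a source in $|x|\le R_0$. Let $u_0$ be the free solution with the same data, and with this source switched off at a time $t_1$. By Huygens' principle there is a fixed $t_0$ such that $u_0=0$ in $|x|\le R_0$ for $t\ge t_1+t_0$, provided $t_1$ is large in terms of the support of the data.

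From time $t_1+t_0$ on, $u-u_0$ solves the traction-free problem. At that time it is supported in a fixed ball. Its energy is bounded by the integrand of \eqref{ILED} at $t_1+t_0$ plus the integral over $[t_1,t_1+t_0]$. So $t_1$ can be chosen, below a bound depending only on the support, such that this energy is at most $E/2$. The wave $u_0$ leaves any given ball within a bounded time. Iteration gives exponential decay, at a rate independent of the balls. The Laplace transform gives the resonance-free strip.
\end{proof}

\section{Generic Media}\label{sect-generic}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
We use the following facts from \cite{BL85} and \cite[section~2]{Han11}. In the elliptic region, $z$ is Hermitian, and positive definite for large $|\xi|$. The set $\Sigma=\{\det z=0\}$ meets each radial half-line at most once, and transversally, and $\ker z$ is one-dimensional on $\Sigma$. Let $\mathcal K\subset S^*X$ be the compact set of directions whose half-line misses $\Sigma$.

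First we recall why these directions are exceptional. Along such a half-line $z>0$. So the half-space form $Q_p[\,\cdot\,]$ is nonnegative at the point $p$ where the elliptic region ends. At $p$ there are a real $k=\xi+sN$ and a real unit vector $a$ such that the stress $\sigma=C(a\otimes k)$ satisfies $\sigma k=a$. We have $Q_p[\chi(y/R)ae^{isy}]=O(1/R)$ for a cutoff $\chi$. By the Cauchy--Schwarz inequality, $ae^{isy}$ satisfies the natural boundary condition. Thus
\begin{equation}\label{exc}
\sigma N=0,\qquad\sigma\xi=a,\qquad a\in T_xX.
\end{equation}

The data $(x,k,a)$, with $a$ a unit tangent vector and $\xi\ne0$, form a manifold of dimension six. For fixed data, \eqref{exc} consists of five independent affine conditions on $C$, because $C\mapsto\sigma$ maps onto the symmetric tensors. By Sard's theorem, for almost every $C$ the solutions form a transversally defined manifold of dimension one, possibly empty. It is compact, locally uniformly in $C$, so these tensors form an open set. Fix such a $C$. The $\eps$-neighbourhood of $\mathcal K$ then has volume $O(\eps^2)$.

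As in Lemma~\ref{lem-vel}, the Rayleigh flow on $\Sigma$ has velocity $H_Q[\phi]/2\|\phi\|^2$. On $\Sigma$, $|\xi|$ is bounded above and below, and $Q_p[\phi]=0$ gives $\|D_y\phi\|\lesssim\|\phi\|$. So the velocity is bounded. Projected to $S^*X\setminus\mathcal K$, the flow preserves a measure comparable to the standard one. An orbit which reaches $\mathcal K$ within a given time spends a time at least $c\eps$ in the $\eps$-neighbourhood, unless it starts there. So these orbits have measure $O(\eps)$ for every $\eps$. Hence almost every Rayleigh ray is complete.

Take a complete ray and $t_1>0$. In the elliptic region the displacement-to-traction operator of the wave equation is a system of real principal type, \cite{Nak91}. By \cite{Den82} there is a boundary displacement which is singular exactly along the ray and has smooth traction for $-1<t<t_1+1$. Apply the Dirichlet parametrix, and cut off to a collar in $\Omega_\ell$. The result solves the equation and the boundary condition up to smooth errors. After differentiation in $t$, its energy is not locally integrable in time. Mollify it in $t$ and normalize the energy. The errors then tend to zero. By the energy estimate, the exact solutions with the same initial data keep all but $o(1)$ of their energy in the collar up to time $t_1$. Hence $\Theta_\ell(t_1)=1$.
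\end{proof}

\appendix
\section{The Scalar Neumann Operator}

Let $X$ be strictly convex. A linear change of variables turns $g_j(hD)$ into the Helmholtz operator and preserves strict convexity. Let $\partial_j=\frac i2N\cdot\nabla g_j(hD)$ be the conormal derivative. Let $\mathcal P_j^\pm$ be the outgoing and incoming solution operators of the Dirichlet problem. Set $\Lambda_j=-\partial_j\mathcal P_j^+$, so that $\Lambda_j^*=-\partial_j\mathcal P_j^-$. We use two known results.

\smallskip
(A1) On bounded sets, the outgoing Dirichlet inverse of $g_j(hD)$ is $O(1/h)$ in $L^2$, and $\mathcal P_j^\pm:H^1_h(X)\to L^2$ is $O(1)$. See \cite{Bur02} and \cite{BSW16}.

\smallskip
(A2) (Melrose--Taylor; see \cite[Chapter~X]{Tay81} and, in semiclassical form, \cite[Appendix~C]{Gal19}.) The operator $\Lambda_j$ does not enlarge wavefront sets. Where $\kappa_j\ne0$, it is pseudo-differential with principal symbol $\kappa_j$. Near a glancing point, an elliptic Fourier integral operator conjugates it to $A\,\Phi(hD_t)+hB$ on $\R^2$. Here $A$ and $B$ are pseudo-differential, $A$ is elliptic, and
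\[
\Phi(\tau)=h^{1/3}\,\frac{\mathrm{Bi}'+i\mathrm{Ai}'}{\mathrm{Bi}+i\mathrm{Ai}}(h^{-2/3}\tau).
\]

\smallskip
We write $(t,\tau,\varpi)$ for the symplectic coordinates, $\varpi\in T^*\R$. Comparing principal symbols on both sides of $\tau=0$ shows that $A$ has a positive symbol $a$, and that $\kappa_j^2=a^2\tau$.

The number $|\IM(\Lambda_jg|g)|$ is the flux of $\mathcal P_j^-g$. Separate variables outside a ball of radius $R$ which contains the transformed cavity. In $|x|\geq 2R$, the spherical harmonics of degree at most $3R/2h$ are controlled by their flux, and the others are exponentially small. So there is $\ell$ such that, for compact $\mathcal C\subset\{|x|\ge\ell\}$ and compactly microlocalized $g$,
\begin{equation}\tag{A3}\label{A3}
\|\mathcal P_j^-g\|_{L^2(\mathcal C)}\lesssim|\IM(\Lambda_jg|g)|^{1/2}+O(h^\infty)\|g\|.
\end{equation}

Put $\omega=(|\tau|+h^{2/3})^{1/4}$, $\Gamma=-\IM\Phi$ on $\R$, and $\bar\Phi(\tau)=\overline{\Phi(\bar\tau)}$. By Airy's equation and the asymptotics of Airy functions, $\Phi$ is holomorphic in a strip $|\IM\tau|\le ch^{2/3}$, and there
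\begin{equation}\tag{A4}\label{A4}
|\Phi|\asymp\omega^2,\qquad|\Phi^{(k)}|\lesssim\omega^{2-4k},\qquad\Phi^2=\tau-h\Phi'.
\end{equation}
By the Wronskian, $\Gamma>0$. For a large constant $C_0$ we have $\Gamma\asymp\omega^2$ if $\tau\le C_0h^{2/3}$, whereas $\RE\Phi\asymp\omega^2$ and $\RE\Phi'\asymp\omega^{-2}$ if $\RE\tau\ge C_0h^{2/3}$. Treating the two ranges separately, we get for $1\le s=O(\log h^{-1})$
\begin{equation}\tag{A5}\label{A5}
\RE\big((hs-i)\bar\Phi(\tau+ihs)\big)\ge\tfrac12\Gamma(\tau)+c\,hs\,(\omega^{-2}+\omega^2).
\end{equation}
Define $W=\Gamma+h(\omega^{-2}+\omega^2)$ and $\|\varphi\|_W=\|W(hD_t)^{1/2}\varphi\|$.

Let $B$ be a compactly microlocalized pseudo-differential operator, with kernel compactly supported in $t$. Write $B=\int e^{i\lambda t}B_\lambda\,d\lambda$, where $B_\lambda$ commutes with $D_t$ and decreases rapidly in $(\lambda,\tau)$. By \eqref{A4}, the shift $\tau\to\tau+h\lambda$ changes $\Phi$ by $O(h\omega^{-2})$ and changes $\omega$ and $W$ by bounded factors, up to powers of $\langle\lambda\rangle$. Therefore $B$ and $\Phi B$ are bounded for the weights $\omega^{\pm1}$ and $W^{1/2}$, and $\omega[\Phi,B]\omega=O(h)$.

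A \emph{remainder} is a finite sum of products of such operators $B$ and of $\Phi$, with factors $B$ at both ends, each product containing one additional factor $h$, $h\Phi'$, or $[\Phi,B]$. A remainder $\mathcal E$ satisfies
\begin{equation}\tag{A6}\label{A6}
|(\mathcal E\varphi|\varphi)|\lesssim h\|\omega^{-1}\varphi\|^2,\qquad\|\mathcal E\|\lesssim h^{2/3}.
\end{equation}
This remains true when $\tau$ is shifted within the strip. By \eqref{A4}, each commutator with $t$ gains $h^{1/3}$. So $\Phi$ and $\mathcal E$ are $O(h^\infty)$ between sets which are $ch^{1/4}$ apart in $t$.

Finally, take the Fourier integral operator in (A2) microlocally unitary. This changes the normal form only by a remainder, and $\Lambda_j$ becomes $A_1^*\Phi A_1+\mathcal E$, where $A_1$ has symbol $\sqrt a$. Consequently, for $g$ microlocalized near the glancing point,
\begin{equation}\tag{A7}\label{A7}
|\IM(\Lambda_jg|g)|\lesssim\|g\|_W^2.
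\end{equation}

\end{document}
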